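\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}

\title{A Short Greedy Proof for Multi-objective Submodular Maximization
with a Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing $k$ elements that are good for each of $m$
monotone submodular functions. Udwani (2017) proved that the ratio $1-1/e$
is asymptotically achievable when $m=o(k/\log^3k)$. That proof, and the later
one of Spaeh and Miyauchi (2025), first deals with elements of large marginal
value, then solves fractional problems, and finishes with a concentration
inequality.

We give a proof with none of these steps. The algorithm is the ordinary greedy
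algorithm, applied to the sum of the $p$-th powers of the distances to the
targets. The analysis is one short lemma, based on the convexity of $t^p$.
It gives Udwani's bound for all parameter values, deterministically and with
$mnk$ queries on a ground set of size $n$. The same lemma yields a nearly linear
time algorithm with asymptotic ratio $1-1/e-\delta$. Finally, a barrier version of
the argument gives the ratio $1-e^{-(1-\sqrt{m/k})^2}$ for every $m<k$, which
tends to $1-1/e$ throughout the regime $m=o(k)$.
\end{abstract}

\noindent\textbf{Keywords:} submodular maximization, max-min objectives,
greedy algorithm, potential functions

\section{Introduction}
Coverage, influence and many measures of information grow as elements are added
to a set, but with diminishing returns. Such objectives are called monotone
submodular.\footnote{Write $S+a=S\cup\{a\}$, $f(X|S)=f(S\cup X)-f(S)$ and
$f(a|S)=f(\{a\}|S)$. A function $f:2^N\to\mathbb{R}$ is monotone submodular if
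$f(a|S)\ge f(a|T)\ge0$ for all $S\subseteq T\subseteq N$ and $a\in N$. All our
objectives satisfy $f(\emptyset)=0$ and are given by value oracles.}
Often one set has to serve several of them: a sensor network must work in every
scenario, or a campaign must reach every group in a population. Given monotone
submodular functions $f_1,\dots,f_m$ on a ground set $N$ of $n$ elements, this
leads to the problem
\[
P_1:\qquad \max_{S\subseteq N,\ |S|\le k}\ \min_{1\le i\le m} f_i(S).
\]
The main theorem of \citet{udwani} says that when $m$ is somewhat smaller than
$k$, the problem can be approximated almost as well as when $m=1$. The purpose of
this paper is to prove that theorem by an argument close in length, and in kind,
to the textbook analysis for $m=1$.

\subsection{Related Work}
For one objective, the greedy algorithm has ratio $1-1/e$ \citep{nwf}, and no
polynomial time algorithm has a better constant ratio unless $P=NP$
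\citep{feige}. For unrestricted $m$, \citet{krause} ruled out every positive ratio
by a reduction from hitting set. Their algorithm SATURATE runs greedy on a sum of
truncated objectives, and reaches the optimal value using more than $k$ elements.
For constant $m$, \citet{cvz} obtained $1-1/e-\varepsilon$, even under a matroid
constraint.

\citet{udwani} reached $m=o(k/\log^3k)$ with an algorithm in three stages. A
pre-processing stage makes all remaining marginal values small. The continuous
greedy algorithm of \citet{cvz} then finds a point that is good for all $m$
multilinear extensions. Random rounding, analyzed by a Chernoff bound for
submodular functions, turns the point into a set. The same paper gives a fast
algorithm with asymptotic ratio $(1-1/e)^2-\delta$, and a deterministic algorithm
for constant $m$. \citet{tsang} later used a Frank--Wolfe method for the
continuous stage.

The simplest earlier proof that we know is due to \citet{sm}. It avoids the
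multilinear extension: each step solves a linear program and samples one element
from the solution. It still needs a pre-processing stage, a martingale
concentration inequality, and a lemma on how much the optimum drops when
pre-processing uses up part of the budget. The result is a randomized
$1-1/e-\varepsilon$ approximation for $k\ge108\,\varepsilon^{-3}m\log m$.

The idea of replacing a maximum by a smooth sum and then acting greedily is old;
see \citet{awerbuch} for $\ell_p$ norms in load balancing and \citet{young} for
exponential sums in packing and covering. For submodular objectives, our
Algorithm~\ref{alg:greedy} with $p=1$ is the greedy step of SATURATE. Also close
is the work of \citet{kh}, who apply greedy methods to a soft minimum of the
$f_i$, which they study as a distributionally robust objective in its own right.
What we add is the analysis in Lemma~\ref{lem:key}, which gives a guarantee for
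every single objective within the budget $k$. Our two extensions combine this
analysis with the decreasing thresholds of \citet{bv} and with the barrier method
of \citet{bss}.

\subsection{Our Contributions}
All three algorithms below are deterministic, and the proofs use no outside
results.

\textbf{1. A short proof of the asymptotically optimal approximation:}
For any integer $p\ge1$, we show that $k$ greedy steps achieve the ratio
\[
\Big(1-\frac1e\Big)\Big(1-\frac{pm}{k}-\frac{\ln m}{p}\Big).
\]
A suitable $p$ gives the main theorem of \citet{udwani}, including its
non-asymptotic bound. The whole proof consists of the standard facts
\eqref{eq:drop}--\eqref{eq:beta}, Lemma~\ref{lem:key} and
Theorem~\ref{thm:main}. It has no pre-processing, no fractional solution and no
probability.

\textbf{2. Nearly linear time with the same ratio:}
With $O(n\delta^{-2}\log m)$ queries to each function, we lose only an additive
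$O(\delta)$. This improves the asymptotic ratio of Udwani's fast algorithm from
$(1-1/e)^2-\delta$ to $1-1/e-\delta$.

\textbf{3. Approximation for all $m<k$:}
A different potential gives the ratio $1-e^{-(1-\sqrt{m/k})^2}$. This answers
Udwani's question of whether the range of $m$ can be extended to all of $o(k)$.

\textbf{Outline:} Section~\ref{sec:prelim} fixes notation and states the theorem
to be proved. Section~\ref{sec:main} contains the proof. The two extensions, on
which that proof does not depend, are in Sections~\ref{sec:fast}
and~\ref{sec:barrier}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions \& review}
Following \citet{cvz} and \citet{udwani}, we state guarantees for the target
formulation $P_2$. The input includes values $V_1,\dots,V_m>0$, and a set $S^*$ is
\emph{feasible} if $|S^*|\le k$ and $f_i(S^*)\ge V_i$ for all $i$. An algorithm has
ratio $\alpha$ if, whenever a feasible set exists, it returns a set $S$ with
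$|S|\le k$ and $f_i(S)\ge\alpha V_i$ for all $i$.\footnote{The passage to $P_1$ is
the usual one. Let $v=\min_i\max_a f_i(\{a\})$. For $m\le k$ the optimum of $P_1$
lies in $[v,kv]$. Try each value $v(1+\gamma)^j$ in this interval as a common
target and keep the best output. This loses a factor $1+\gamma$ and takes
$O(\gamma^{-1}\log k)$ runs, for any $\gamma\in(0,1]$.}
If a deterministic algorithm misses its guarantee, the run certifies that no
feasible set exists. So \emph{we assume from now on that a feasible set $S^*$
exists}. We also assume $m\ge2$, since $m=1$ is the classical case.

The result to be proved is the following.

\medskip
\noindent\textbf{Udwani's theorem} \citep[Theorem 7]{udwani}\textbf{.}
\emph{Let $\varepsilon=\min\{\frac1{10\ln m},\sqrt[4]{m/k}\}$ and
$k>m/\varepsilon^3$. There is an algorithm with $\tilde O(mn^8)$ queries that, with
constant probability, achieves the ratio
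\[
\eta\,(1-\varepsilon)\Big(1-\frac m{k\varepsilon^3}\Big)\Big(1-\frac1e\Big).
\]
Here $\eta=1-\sqrt{(\log k_1)/k_1}$, where $k_1\ge k-m/\varepsilon^3$ is the budget
left after pre-processing. The ratio tends to $1-1/e$ when $m=o(k/\log^3k)$.}
\medskip

Define the \emph{deficit} of objective $i$ at a set $S$ by
\[
r_i(S)=\max\{0,\ 1-f_i(S)/V_i\}\in[0,1].
\]
We need three standard facts. First, directly from the definition,
\begin{equation}\label{eq:drop}
r_i(S)-r_i(S+a)=\min\{r_i(S),\ f_i(a|S)/V_i\}\ge0 .
\end{equation}
Second, we have the inequality behind the analysis of \citet{nwf},
\begin{equation}\label{eq:cover}
\sum_{a\in S^*}\big(r_i(S)-r_i(S+a)\big)\ge r_i(S).
\end{equation}
This is clear if some term equals $r_i(S)$. Otherwise $r_i(S)>0$, and by
\eqref{eq:drop}, submodularity and monotonicity the sum is
$\sum_{a\in S^*}f_i(a|S)/V_i\ge f_i(S^*|S)/V_i\ge1-f_i(S)/V_i=r_i(S)$.
Third, for every $\theta\le1$,
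\begin{equation}\label{eq:beta}
r_i(S)\le e^{-\theta}\quad\Longrightarrow\quad f_i(S)\ge(1-1/e)\,\theta\,V_i .
\end{equation}
For $\theta<0$ this holds because $f_i\ge0$. For $\theta\in[0,1]$ it holds because
concavity gives $1-e^{-\theta}\ge(1-1/e)\theta$.

\subsection{What the usual greedy analysis misses}
We want every deficit to end up at most about $1/e$. For an integer $p\ge1$, consider
\[
\Phi(S)=\sum_{i=1}^m r_i(S)^p .
\]
When $p$ is much larger than $\ln m$, the value $\Phi(S)^{1/p}$ is close to the
largest deficit. The usual analysis shows only that a greedy step removes a $1/k$
fraction of $\Phi$. After $k$ steps this gives $\Phi\le m/e$, which allows many
deficits to remain equal to $1$. We need each step to remove about a $p/k$ fraction.

Linearizing $t^p$ in \eqref{eq:cover} suggests exactly this rate, but linearization
is inaccurate for elements of large marginal value. These are the elements that
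earlier proofs handle by pre-processing. Our observation is that the error can be
bounded by the gain of the greedy step itself: no element can lower a single term
of $\Phi$ by more than the greedy element lowers the whole sum.

\section{Main Results}
\subsection{Asymptotic $(1-1/e)$ approximation by the greedy algorithm}
\label{sec:main}

\begin{algorithm}[H]
\caption{Greedy on $\Phi$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\For{$t=1,\dots,k$}
\State $S\gets S+a$, where $a\in N$ minimizes $\Phi(S+a)$
\EndFor
\State \textbf{Output:} $S$
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:key}
For every $S\subseteq N$, the greedy gain
$\Delta=\max_{a\in N}\big(\Phi(S)-\Phi(S+a)\big)$ satisfies
\[
\Delta\ge\frac{p}{k+pm}\,\Phi(S).
\]
\end{lem}
\begin{proof}
Let $d_i(a)=r_i(S)^p-r_i(S+a)^p$. These numbers are non-negative and
$\sum_i d_i(a)\le\Delta$, so each of them is at most $\Delta$. We claim that for
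every $i$,
\begin{equation}\label{eq:claim}
\sum_{a\in S^*}d_i(a)\ge p\,\big(r_i(S)^p-\Delta\big).
\end{equation}
Write $r=r_i(S)$ and $r_a=r_i(S+a)$. We may assume that the right side is positive,
so that $r>0$. Using in turn the convexity of $t^p$, the bound $r_a\le r$, and the
bound $d_i(a)\le\Delta$, we get
\[
d_i(a)\ \ge\ p\,r_a^{p-1}(r-r_a)\ \ge\ p\,r_a^{p}\,\frac{r-r_a}{r}
\ \ge\ p\,(r^p-\Delta)\,\frac{r-r_a}{r}.
\]
By \eqref{eq:cover}, the fractions $(r-r_a)/r$ add up to at least $1$ over
$a\in S^*$. This proves \eqref{eq:claim}. Summing it over $i$ gives
\[
k\Delta\ \ge\ \sum_{a\in S^*}\sum_{i=1}^m d_i(a)\ \ge\ p\,\Phi(S)-pm\Delta .
\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Algorithm~\ref{alg:greedy} makes at most $mnk$ queries and returns a set $S$ with
$|S|\le k$ and
\begin{equation}\label{eq:main}
f_i(S)\ge\Big(1-\frac1e\Big)\Big(1-\frac{pm}k-\frac{\ln m}p\Big)V_i
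\qquad\text{for all }i.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] For any $0<\varepsilon\le\frac1{10\ln m}$, the choice
$p=\lceil\varepsilon^{-2}\rceil$ gives the ratio
$(1-\varepsilon)\big(1-\frac m{k\varepsilon^3}\big)(1-1/e)$.
\item[(b)] The choice $p=\big\lceil\sqrt{(k\ln m)/m}\,\big\rceil$ gives the ratio
$\big(1-2\sqrt{(m\ln m)/k}-m/k\big)(1-1/e)$, which tends to $1-1/e$ when
$m=o(k/\log k)$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $\Phi(\emptyset)=m$, so by Lemma~\ref{lem:key} the output satisfies
\[
r_i(S)^p\le\Phi(S)\le m\Big(1-\frac p{k+pm}\Big)^k
\le m\exp\Big(-\frac{pk}{k+pm}\Big).
\]
Take $p$-th roots and use $\frac k{k+pm}\ge1-\frac{pm}k$. Then \eqref{eq:beta}
gives \eqref{eq:main}, and (b) follows by substitution.

For (a), we have $(\ln m)/p\le\varepsilon^2\ln m\le\varepsilon$. Since
$\varepsilon<1/3$, we also have
$p\le2\varepsilon^{-2}\le(1-\varepsilon)\varepsilon^{-3}$. Hence
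\[
1-\frac{pm}k-\frac{\ln m}p\ \ge\ 1-(1-\varepsilon)\frac m{k\varepsilon^3}-\varepsilon
\ =\ (1-\varepsilon)\Big(1-\frac m{k\varepsilon^3}\Big).\qedhere
\]
\end{proof}

Part (a) is Udwani's theorem, with $\eta$ replaced by $1$ and with no probability
of failure. The bound \eqref{eq:main} is positive only when $p<k$, so for rational
data the powers can be computed exactly in polynomial time.

\emph{Remark:} For $\varepsilon\in(0,1)$, taking
$p=\lceil2\varepsilon^{-1}\ln m\rceil$ in \eqref{eq:main} gives the ratio
$1-1/e-\varepsilon$ as soon as $k\ge8\,\varepsilon^{-2}m\ln m$. This saves a factor
of order $1/\varepsilon$ in the condition of \citet{sm}.

\subsection{Fast, asymptotic $(1-1/e)-\delta$ approximation}\label{sec:fast}
Lemma~\ref{lem:key} tells us how large a gain to expect, so there is no need to
search for the best element. As in \citet{bv}, we accept any element that clears a
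threshold. Fix $\delta\in(0,1)$ and set
\[
\rho=\frac p{k+pm},\qquad L=m\,e^{-(1-\delta)\rho k}.
\]

\begin{algorithm}[H]
\caption{Threshold greedy on $\Phi$}\label{alg:fast}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\For{$\lceil p/\delta\rceil$ passes}
\State $\tau\gets(1-\delta)\rho\,\Phi(S)$
\For{each $a\in N$}
\State \textbf{if} $\Phi(S)-\Phi(S+a)\ge\tau$ \textbf{then} $S\gets S+a$
\State \textbf{if} $\Phi(S)\le L$ \textbf{then} stop and output $S$
\EndFor
\EndFor
\State Report that no feasible set exists
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:pass}
If a pass starts with the set $S$ and is completed with the set $S'$, then
$\Phi(S')\le(1-\delta)\Phi(S)$.
\end{lem}
\begin{proof}
For any set $T$ and element $a$,
\[
r_i(T)^p-r_i(T+a)^p=\int_0^{r_i(T)-r_i(T+a)}p\,\big(r_i(T)-t\big)^{p-1}\,dt .
\]
As $T$ grows the integrand does not increase, and by \eqref{eq:drop} neither does
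the upper limit. So the gain $\Phi(T)-\Phi(T+a)$ does not increase as $T$ grows.
Every element either belongs to $S'$ or was rejected at a subset of $S'$, so every
gain at $S'$ is at most $\tau$. Lemma~\ref{lem:key} now gives
$\rho\,\Phi(S')\le\tau=(1-\delta)\rho\,\Phi(S)$.
\end{proof}

\begin{thm}\label{thm:fast}
Let $0<\varepsilon\le\frac1{10\ln m}$ and
$p=\min\{\lceil\varepsilon^{-2}\rceil,\lceil\delta^{-1}\ln m\rceil\}$.
Algorithm~\ref{alg:fast} makes $O(n\delta^{-2}\log m)$ queries to each function and
has ratio
\[
(1-\varepsilon)\Big(1-\frac m{k\varepsilon^3}\Big)\Big(1-\frac1e\Big)-2\delta .
\]
\end{thm}
\begin{proof}
A pass makes at most $n$ queries to each function, which gives the query bound. If
all passes were completed, Lemma~\ref{lem:pass} and $\rho k\le p$ would give
$\Phi(S)\le me^{-p}\le L$, contradicting the stopping rule. So the algorithm outputs
a set $S$. Each insertion multiplies $\Phi$ by at most $1-(1-\delta)\rho$, so the
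algorithm stops no later than the $k$-th insertion, and $|S|\le k$. Finally,
$r_i(S)\le L^{1/p}=e^{-\theta}$, where
\[
\theta=\frac{(1-\delta)k}{k+pm}-\frac{\ln m}p
\ \ge\ 1-\delta-\frac{pm}k-\frac{\ln m}p
\ \ge\ (1-\varepsilon)\Big(1-\frac m{k\varepsilon^3}\Big)-2\delta .
\]
The last step uses $p\le(1-\varepsilon)\varepsilon^{-3}$ and
$(\ln m)/p\le\varepsilon+\delta$. Now apply \eqref{eq:beta}.
\end{proof}

\subsection{Asymptotic $(1-1/e)$ approximation for $m=o(k)$}\label{sec:barrier}
The term $\ln m$ in \eqref{eq:main} is the price of comparing a maximum with an
$\ell_p$ norm. We remove it with the moving barrier that \citet{bss} introduced for
spectral sparsification. The plan of the next lemma and its Cauchy--Schwarz step are
adapted from their work. The gain of an element is bounded as in
Lemma~\ref{lem:key}.

Assume $m<k$, fix $C>0$ and let $\sigma=1/(k+C)$. For $B>\max_i r_i(S)$, define
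\[
\Psi_B(S)=\sum_{i=1}^m\frac{r_i(S)}{B-r_i(S)} .
\]
Call the pair $(S,B)$ \emph{admissible} if $B>\max_i r_i(S)$ and $\Psi_B(S)\le C$.

\begin{lem}\label{lem:barrier}
Let $(S,B)$ be admissible and let $b=(1-\sigma)B$. Then $b>\max_i r_i(S)$, and
$(S+a,b)$ is admissible for any $a\in N$ that minimizes $\Psi_b(S+a)$.
\end{lem}
\begin{proof}
Write $r_i=r_i(S)$ and $u_i=r_i/(B-r_i)$. From $u_i\le C$ and $k>1$ we get
$r_i/B\le1-\frac1{1+C}<1-\sigma$, so $r_i<b$. Let $w_i=r_i/(b-r_i)$. Moving the
barrier raises the potential by $D=\sum_i(w_i-u_i)$, and the best element lowers it
by $\Delta=\max_a\big(\Psi_b(S)-\Psi_b(S+a)\big)$. We need $\Delta\ge D$, which
follows from
\begin{equation}\label{eq:sandwich}
\Delta\Big(k+\sum_i w_i\Big)\ \ge\ \sum_i w_i(1+w_i)\ \ge\
D\Big(k+\sum_i w_i\Big).
\end{equation}

For the first inequality, let $w_i(a)=r_i(S+a)/(b-r_i(S+a))$. No term of $\Psi_b$
increases when $a$ is added, so $w_i(a)\ge w_i-\Delta$. If $r_i>0$, then
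\[
w_i-w_i(a)=\frac{r_i-r_i(S+a)}{r_i}\;w_i\,\big(1+w_i(a)\big),
\]
and therefore, by \eqref{eq:cover},
\[
\sum_{a\in S^*}\big(w_i-w_i(a)\big)\ \ge\ w_i\min_{a\in S^*}\big(1+w_i(a)\big)
\ \ge\ w_i(1+w_i-\Delta).
\]
If $r_i=0$, all three expressions vanish. Summed over $i$, the left side is at most
$k\Delta$. This gives the first inequality in \eqref{eq:sandwich}.

For the second, let $\lambda_i=\sigma(1+u_i)$. A direct computation shows that
$w_i-u_i=\lambda_iw_i$, so $D=\sum_i\lambda_iw_i$. Since
$\sum_i\lambda_i\le\sigma(m+C)\le1$, Cauchy--Schwarz gives
$\sum_i\lambda_iw_i^2\ge D^2$. Hence
\[
\sum_i w_i(1+w_i)=\sum_i w_i(1+u_i)+\sum_i\lambda_iw_i^2
\ \ge\ \frac D\sigma+D^2=D\,(k+C+D).
\]
As $D\ge0$ and $\sum_i w_i\le C+D$, this proves \eqref{eq:sandwich}.
\end{proof}

\begin{thm}\label{thm:barrier}
For every $m<k$, a deterministic algorithm with at most $mnk$ queries achieves the
ratio $1-e^{-(1-\sqrt{m/k})^2}$. This tends to $1-1/e$ when $m=o(k)$.
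\end{thm}
\begin{proof}
Let $s=\sqrt{m/k}$ and $C=ks/(1-s)$, so that $m/C=s(1-s)$ and $k\sigma=1-s$. The
pair $(\emptyset,\,1+m/C)$ is admissible. Starting from it, apply
Lemma~\ref{lem:barrier} $k$ times. The resulting set $S$ has $|S|\le k$, and for
every $i$,
\[
r_i(S)<\Big(1+\frac mC\Big)(1-\sigma)^k\le e^{s(1-s)-(1-s)}=e^{-(1-s)^2}.\qedhere
\]
\end{proof}

\emph{Remark:} For fixed $\gamma\in(0,1)$, Theorem~\ref{thm:barrier} gives a
constant ratio on instances with $m\le(1-\gamma)k$. On instances with
$m\le(1+\gamma)k$, no positive ratio is possible in polynomial time unless $P=NP$.
To see this, pad the reduction of \citet{krause}. Given a hitting set instance with
$m_0$ sets, add $q=\lceil m_0/\gamma\rceil$ new elements, each forming a new
singleton set, and raise the budget by $q$. For each set $H$ use the objective
$\min\{1,|S\cap H|\}$. The optimum of $P_1$ is positive exactly when the original
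instance has a hitting set within its budget.

\section{Conclusion and Open Problems}
Udwani's theorem follows from the greedy algorithm and one inequality, which says
that a greedy step removes at least a $p/(k+pm)$ fraction of $\sum_i r_i^p$. The same
inequality improves on the guarantees of the fast algorithm and the deterministic
algorithm in that paper. We have not reproved its two side results, the refinement
for bounded curvature and the bound on how the optimum varies with $k$.

It would be interesting to know whether the loss of order $\sqrt{m/k}$ in
Theorem~\ref{thm:barrier} is necessary for polynomial time algorithms. Our argument
also relies on every element of $S^*$ being available at every step. This fails under
a matroid constraint, and we do not know whether a similar potential works there.

\end{document}
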